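\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\title{A short proof of the convergence of deterministic particle approximations for aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Daneri, Radici and Runa proved that a nearest-neighbour particle scheme for one-dimensional aggregation-diffusion equations has bounded densities and converges strongly in $L^1$ to weak solutions, on tori and then on the real line.

We give a short and elementary proof of their results. Its main step is a maximum principle for the lengths of blocks of consecutive particles, in which the interaction enters only as a bounded drift.

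The resulting $L^\infty$ bound is explicit and does not depend on time or on the number of particles. Convergence requires neither positivity nor a finite moment of the initial density, and the number of particles and the size of the torus may diverge at unrelated rates.
\end{abstract}

\section{Introduction}

We study the particle approximation of the equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\partial_x\big(\rho\,(K'\ast\rho)+\partial_x\phi(\rho)\big),\qquad t\in[0,T],
\end{equation}
posed on $\R$ or on the torus $\T_L=\R/L\Z$. Our assumptions on the kernel and on the diffusion are
\begin{align}
&K\text{ is even, Lipschitz on $\R$, and of class $C^1$ on }\R\setminus\{0\};\label{eq:K}\\
&\phi\in C^0([0,\infty))\cap C^1((0,\infty))\text{ is strictly increasing and unbounded, and }\phi(0)=0.\label{eq:phi}
\end{align}
They follow from those of Daneri, Radici and Runa~\cite{DRR}. They allow $\phi(\rho)=\rho^m$ for every $m>0$, and attractive-repulsive kernels with a corner at the origin, such as combinations of Yukawa kernels $e^{-a|z|}$. For the gradient flow structure of~\eqref{eq:pde} and its applications we refer to the survey~\cite{CCY}.

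\vskip 0.2cm

The scheme divides the mass into $N$ equal parts, moves the division points by a system of ODEs, and reconstructs a density which is constant between neighbouring points. Schemes of this type go back to Russo~\cite{R}, and Di Francesco and Rosini~\cite{DR} proved their convergence for scalar conservation laws. Equations with diffusion were treated in~\cite{GT,MO,MS,FR} for data without vacuum. The blob method of~\cite{CCP} is a different deterministic approximation, available in every dimension.

In~\cite{DRR} general bounded data on $\R$ with finite first moment are reached through three consecutive limits: $N\to\infty$ on $\T_L$ for data bounded away from zero, then $L\to\infty$, and last an approximation of the datum by positive ones. That proof shows first that the free energy decreases along the scheme up to an error of order $L/\sqrt N$. A differential inequality for a discrete $W^{1,2}$ norm of $\phi(\rho)$ then gives, for large $N$, an $L^\infty$ bound growing linearly in $T$. Compactness comes from Wasserstein estimates and a generalized Aubin--Lions lemma, and consistency from a lower bound on the discrete densities.

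The same strategy is extended to nonlinear mobilities in~\cite{DRR2}. No lower bound is assumed there, but the limiting diffusion term is identified only where the density is positive. For $K=0$ and $\phi(\rho)=\rho^m$, $m>1$, Di Francesco and Matthes~\cite{DM} have recently proved convergence on $\R$ for $L^1$ data by means of a discrete Aronson--B\'enilan estimate.

\vskip 0.2cm

Our purpose is to give a direct proof of the results of~\cite{DRR}. Let $\rho^N_L$ be the approximation with $N$ particles on $\T_L$, whose definition is recalled in Section~\ref{sec:prel}. We put $I_L=[-L/2,L/2)$, regard functions on $\T_L$ as periodic functions on $\R$, and write $(f)_L$ for the $L$-periodic extension of $f|_{I_L}$. Initial data are always nonnegative and not identically zero, and $T>0$ is arbitrary.

\begin{theorem}[$L^\infty$ bound]\label{thm:bound}
Let $L>0$, $N\ge2$, and let $\rho_{0,L}\in L^\infty(\T_L)$ have mass $c_L$. The approximation $\rho^N_L$ starting from $\rho_{0,L}$ is well defined on $[0,\infty)$, and
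\begin{equation}\label{eq:bound}
\sup_{t\ge0}\|\phi(\rho^N_L(t))\|_{L^\infty}\le\phi\big(\|\rho_{0,L}\|_{L^\infty}\big)+c_L^2\|K'\|_{L^\infty}.
\end{equation}
\end{theorem}

In~\cite{DRR} one has $c_L\le1$ and $\phi(r)\ge c_2r$ for $r\ge\bar\rho$. In that setting~\eqref{eq:bound} gives
\[
\rho^N_L\le\max\Big\{\bar\rho,\ c_2^{-1}\big(\phi(\|\rho_{0,L}\|_{L^\infty})+\|K'\|_{L^\infty}\big)\Big\}.
\]
On a fixed torus the scheme converges whether or not the datum has vacuum regions.

\begin{theorem}\label{thm:torus}
Let $\rho_{0,L}\in L^\infty(\T_L)$. Every sequence $N_n\to\infty$ has a subsequence along which $\rho^{N_n}_L$ converges in $L^1([0,T]\times\T_L)$ to a bounded weak solution $\rho_L$ of~\eqref{eq:pde} on $\T_L$ with datum $\rho_{0,L}$. For a.e.\ $t$, the density $\rho_L(t)$ has the same mass as $\rho_{0,L}$.
\end{theorem}

On the real line all the limits can be taken at once.

\begin{theorem}\label{thm:line}
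Let $\rho_0^n\to\rho_0$ in $L^1(\R)$ with $\sup_n\|\rho_0^n\|_{L^\infty}<\infty$, and let $L_n\to\infty$, $N_n\to\infty$. Let $\rho^{N_n}_{L_n}$ be the approximation starting from $(\rho_0^n)_{L_n}$. Then a subsequence of $\rho^{N_n}_{L_n}\chi_{I_{L_n}}$ converges in $L^1([0,T]\times\R)$ to a bounded weak solution $\rho$ of~\eqref{eq:pde} on $\R$ with datum $\rho_0$. For a.e.\ $t$, the density $\rho(t)$ has the same mass as $\rho_0$.
\end{theorem}

The iterated limits follow by a diagonal choice.

\begin{corollary}\label{cor:iterated}
Let $\rho_0\in L^1(\R)\cap L^\infty(\R)$.
\begin{enumerate}
\item[(i)] For each large $L$, let $\rho_L$ be any limit given by Theorem~\ref{thm:torus} for the datum $(\rho_0)_L$. As $L\to\infty$, the functions $\rho_L\chi_{I_L}$ converge in $L^1([0,T]\times\R)$, up to subsequences, to a bounded weak solution on $\R$ with datum $\rho_0$.
\item[(ii)] Let $\rho_0^\lambda\to\rho_0$ in $L^1(\R)$ be a uniformly bounded sequence, and let $\rho^\lambda$ be any solution given by {\rm(i)} for the datum $\rho_0^\lambda$. Then a subsequence of $\rho^\lambda$ converges in $L^1([0,T]\times\R)$ to a bounded weak solution on $\R$ with datum $\rho_0$.
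\end{enumerate}
\end{corollary}

Theorems~\ref{thm:bound} and~\ref{thm:torus} and the two parts of Corollary~\ref{cor:iterated} contain, in this order, Theorems 1.1--1.4 of~\cite{DRR} (we refer to the arXiv version). We do not discuss uniqueness for~\eqref{eq:pde}. Whenever it holds, the whole sequences converge.

The proof has three ingredients.
\begin{itemize}
\item The length of a block of $\ell$ consecutive cells stays above a fixed convex function of $\ell$ (Lemma~\ref{lem:block}). This is a discrete, Lagrangian form of Kruzhkov's doubling of the space variable~\cite{Kr}, a method for gradient bounds in one dimension which was developed further by Andrews and Clutterbuck~\cite{AC}. We are not aware of an earlier use of it for this scheme.
\item When the equation is written for the empirical measure, the discrete diffusion is exactly $\partial_{xx}\phi(\rho^N_L)$ (Lemma~\ref{lem:emp}). This is just a summation by parts, but it means that long cells cause no error, so no lower bound on the density is needed.
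\item The dissipation of a local entropy controls the total variation of an increasing function of $\rho^N_L$ (Lemma~\ref{lem:entropy}). Obtaining compactness from dissipation is the idea of~\cite{MO,MS,DRR,DRR2}. Here the computation takes a few lines, because the interaction energy is left out of the functional.
\end{itemize}
None of these steps involves $K''$, the free energy or a Wasserstein distance. The only outside results used are the Arzel\`a--Ascoli theorem, the portmanteau theorem and local existence for the particle system.

\section{Preliminary facts}\label{sec:prel}

\subsection{Periodic kernel and weak solutions}

We set $K'(0)=0$. On $\T_L$ the kernel is evaluated at the shortest displacement between two points, that is, we use $K_L'=(K')_L$. With $\kappa=\|K'\|_{L^\infty}$, the only properties of this periodic function that we need are
\begin{align}
&|K_L'|\le\kappa,\qquad K_L'(0)=0,\qquad K_L'\text{ is continuous outside }\tfrac L2\Z;\label{eq:KL1}\\
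&K_L'\to K'\text{ uniformly on bounded sets as }L\to\infty.\label{eq:KL2}
\end{align}

\begin{remark}
One may prefer the periodic kernel $\sum_{i\in\Z}K'(\cdot+iL)$, which amounts to convolving $K'$ with the periodic density over all of $\R$. Some pointwise decay is needed to evaluate this series at the particles. Suppose $|K'(z)|\le f(|z|)$ with $f$ nonincreasing and integrable on $(0,\infty)$, as for Yukawa kernels. Then the series converges uniformly on $\overline{I_L}$, where the terms with $i\ne0$ contribute at most $4\|f\|_{L^1}/L$. So \eqref{eq:KL1} and~\eqref{eq:KL2} hold for $L\ge1$ with $\kappa=\|K'\|_{L^\infty}+4\|f\|_{L^1}$. All the proofs below apply, with this $\kappa$ in place of $\|K'\|_{L^\infty}$ in~\eqref{eq:bound}.
\end{remark}

To treat the torus and the line together, let $I_\infty=\R$ and $K_\infty'=K'$. For $L\in(0,\infty]$ we write $K_L'\ast\rho(x)=\int_{I_L}K_L'(x-y)\rho(y)\dd y$, and likewise for measures. A \emph{bounded weak solution} with datum $\rho_0$ is a bounded function $\rho\ge0$ on $[0,T]\times\R$, which is $L$-periodic if $L<\infty$, belongs to $L^\infty(0,T;L^1(I_L))$, and satisfies
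\begin{equation}\label{eq:weak}
\int_\R\rho_0\,\varphi(0,\cdot)\dd x+\int_0^T\!\!\int_\R\Big(\rho\,\partial_t\varphi-\rho\,(K_L'\ast\rho)\,\partial_x\varphi+\phi(\rho)\,\partial_{xx}\varphi\Big)\dd x\dd t=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R)$. For $L<\infty$, a partition of unity turns this into the usual formulation with test functions on $\T_L$.

\subsection{The particle scheme}\label{sec:scheme}

Fix $L<\infty$, $N\ge2$ and a datum $\rho_{0,L}$ of mass $c_L$, and put
\[
h=\frac{c_L}{N},\qquad R_0=\|\rho_{0,L}\|_{L^\infty},\qquad B=c_L\kappa.
\]
We lift the particles to $\R$ and index them by $k\in\Z$, with $x_{k+N}=x_k+L$ at all times. Their initial positions are
\[
x_0(0)=-\frac L2,\qquad x_k(0)=\sup\Big\{x:\int_{x_{k-1}(0)}^x\rho_{0,L}\dd y<h\Big\},\quad k=1,\dots,N-1.
\]
Thus $\rho_{0,L}$ has mass $h$ in every initial cell $[x_k(0),x_{k+1}(0))$, and therefore
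\begin{equation}\label{eq:initial}
x_{k+1}(0)-x_k(0)\ge h/R_0.
\end{equation}
The approximate density is
\[
\rho^N_L(t,x)=\sum_{k\in\Z}\rho_k(t)\chi_{[x_k(t),x_{k+1}(t))}(x),\qquad\rho_k=\frac h{x_{k+1}-x_k},
\]
and the particles move according to
\begin{equation}\label{eq:ode}
\dot x_k=b_k-a_k,\qquad a_k=\frac{\phi(\rho_k)-\phi(\rho_{k-1})}h,\qquad b_k=-h\sum_{j=k+1}^{k+N-1}K_L'(x_k-x_j).
\end{equation}
The approximation is \emph{well defined} on $[0,T)$ if on this interval $(x_0,\dots,x_{N-1})$ is locally absolutely continuous, solves~\eqref{eq:ode} a.e., and takes values in the open set
\[
\Omega=\{x_0<x_1<\dots<x_{N-1}<x_0+L\}\subset\R^N.
\]

If $K_L'$ is continuous at $L/2$, the right-hand side of~\eqref{eq:ode} is continuous on $\Omega$. If $K_L'$ jumps there, we understand the system as a differential inclusion, as is customary: for an exactly antipodal pair, $K_L'(x_k-x_j)$ may stand for any number in $[-\kappa,\kappa]$. Classical solutions are of course included. In both cases we have a problem $\dot x\in F(x)$, where $F$ is locally bounded on $\Omega$ and has closed graph and nonempty convex values. Such a problem has a local solution from every initial point, and every solution extends to a maximal one, which is either global or leaves every compact subset of $\Omega$ \cite[Chapter~2, \S7]{F}. Our results hold for every maximal solution.

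Until the identification of the limit in Section~\ref{sec:limit}, all that we use about the interaction is
\begin{equation}\label{eq:drift}
|b_k|\le B.
\end{equation}

\subsection{Equation for the empirical measure}

Let $\mu^N_L(t)=h\sum_{k\in\Z}\delta_{x_k(t)}$. Both $\mu^N_L(t)$ and $\rho^N_L(t)$ have mass $c_L$ in $I_L$.

\begin{lemma}\label{lem:emp}
Let $\rho^N_L$ be well defined on $[0,T)$. For $\psi\in C_c^\infty(\R)$ and $t\in[0,T)$,
\begin{equation}\label{eq:quad}
\Big|\int_\R\psi\dd\mu^N_L(t)-\int_\R\psi\,\rho^N_L(t)\dd x\Big|\le h\|\psi'\|_{L^1},
\qquad
\Big|\int_\R\psi\dd\mu^N_L(0)-\int_\R\psi\,\rho_{0,L}\dd x\Big|\le h\|\psi'\|_{L^1}.
\end{equation}
For $\varphi\in C_c^\infty([0,\infty)\times\R)$ and a.e.\ $t\in[0,T)$,
\begin{equation}\label{eq:exact}
\frac{\mathrm d}{\mathrm dt}\int_\R\varphi\dd\mu^N_L=\int_\R\partial_t\varphi\dd\mu^N_L+h\sum_{k\in\Z}b_k\,\partial_x\varphi(t,x_k)+\int_\R\phi(\rho^N_L)\,\partial_{xx}\varphi\dd x.
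\end{equation}
\end{lemma}

\begin{proof}
The measures compared in~\eqref{eq:quad} give the same mass $h$ to each cell $[x_k,x_{k+1})$, and on this cell $|\psi-\psi(x_k)|\le\int_{x_k}^{x_{k+1}}|\psi'|$. Summing over $k$ gives~\eqref{eq:quad}. For~\eqref{eq:exact}, differentiate the locally finite sum $h\sum_k\varphi(t,x_k(t))$ and sum by parts:
\[
-h\sum_ka_k\,\partial_x\varphi(t,x_k)=\sum_k\phi(\rho_k)\big(\partial_x\varphi(t,x_{k+1})-\partial_x\varphi(t,x_k)\big)=\int_\R\phi(\rho^N_L)\,\partial_{xx}\varphi\dd x.\qedhere
\]
\end{proof}

\section{Estimate on the entropy of the particle approximations}

This section provides the spatial regularity needed for compactness. Define
\[
q(r)=\int_0^r\min\{\phi'(s),s\}\dd s,\qquad H(r)=\int_0^r\frac{q(s)}{s^2}\dd s.
\]
The function $q$ is continuous and strictly increasing, since $\phi'$ does not vanish identically on any interval. Moreover, for $r,s\ge0$,
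\begin{equation}\label{eq:qH}
\big(q(r)-q(s)\big)\big(\phi(r)-\phi(s)\big)\ge\big(q(r)-q(s)\big)^2,\qquad0\le H(r)\le r/2.
\end{equation}
The usual internal energy corresponds to $H'(s)=\phi(s)/s^2$. We truncate $\phi'$ so that $H$ stays bounded near the vacuum for linear and fast diffusion as well.

\begin{lemma}\label{lem:entropy}
Let $\rho^N_L$ be well defined on $[0,T)$, and let $V(t)=\sum_{k=0}^{N-1}|q(\rho_k(t))-q(\rho_{k-1}(t))|$ be the total variation of $q(\rho^N_L(t))$ on $\T_L$. Then
\[
\int_0^TV(t)^2\dd t\le c_L^2(R_0+B^2T).
\]
\end{lemma}

\begin{proof}
All sums run over $k=0,\dots,N-1$. Let $E=h\sum_kH(\rho_k)$ and $g_k=(q(\rho_k)-q(\rho_{k-1}))/h$. Since $h\dot\rho_k=-\rho_k^2(\dot x_{k+1}-\dot x_k)$, a summation by parts gives
\[
\dot E=-\sum_kq(\rho_k)(\dot x_{k+1}-\dot x_k)=h\sum_kg_k(b_k-a_k).
\]
By~\eqref{eq:qH} and~\eqref{eq:drift} we have $g_ka_k\ge g_k^2$ and $g_kb_k\le(g_k^2+B^2)/2$. By Cauchy--Schwarz, $V^2\le c_Lh\sum_kg_k^2$. Hence
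\[
\dot E\le\frac{c_LB^2}2-\frac{V^2}{2c_L}.
\]
We integrate in time and use $E\ge0$ and $E(0)\le c_LR_0/2$, which follow from~\eqref{eq:initial} and~\eqref{eq:qH}.
\end{proof}

\section{$L^\infty$ bound}

We now prove Theorem~\ref{thm:bound}; the argument is independent of the previous section. Looking only at the shortest cell is not enough, because the drift can compress it when its neighbours have about the same length. We therefore bound the lengths of all blocks of cells simultaneously. If a block reaches its critical length, the density must drop across both of its ends, and the two drops push the end particles outwards faster than the drift can push them inwards.

Fix $\beta>B$. By~\eqref{eq:phi} we can define $r_1>\dots>r_N>R_0$, and then $\omega_0,\dots,\omega_N$, by
\begin{equation}\label{eq:barrier}
\phi(r_\ell)=\phi(R_0)+\beta h(N+1-\ell),\qquad\omega_0=0,\qquad\omega_\ell=\omega_{\ell-1}+\frac h{r_\ell}.
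\end{equation}

\begin{lemma}\label{lem:block}
Let $\rho^N_L$ be well defined on $[0,T)$. Then
\begin{equation}\label{eq:block}
x_{k+\ell}(t)-x_k(t)>\omega_\ell\qquad\text{for all }t\in[0,T),\ k\in\Z,\ 1\le\ell\le N.
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$, \eqref{eq:initial} gives $x_{k+\ell}-x_k\ge\ell h/R_0>\omega_\ell$. For $\ell=N$ the left-hand side of~\eqref{eq:block} is the constant $L$, so that inequality holds at all times.

By periodicity, \eqref{eq:block} consists of finitely many inequalities. If it fails, there is a first time $t_*>0$ at which
\[
x_{k+\ell}-x_k=\omega_\ell\qquad\text{for some $k$ and some }1\le\ell\le N-1.
\]
At this time we still have $x_{i+j}-x_i\ge\omega_j$ for all $i\in\Z$ and $0\le j\le N$.

Remove the first or the last cell from the block $[x_k,x_{k+\ell}]$. What remains has length at least $\omega_{\ell-1}$, so the removed cell has length at most $h/r_\ell$. Alternatively, add to the block the adjacent cell on the left or on the right. The result has length at least $\omega_{\ell+1}$, so the added cell has length at least $h/r_{\ell+1}$. Thus, at time $t_*$,
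\[
\rho_k,\ \rho_{k+\ell-1}\ge r_\ell,\qquad\rho_{k-1},\ \rho_{k+\ell}\le r_{\ell+1}.
\]
Since $\phi(r_\ell)-\phi(r_{\ell+1})=\beta h$, we get $a_k(t_*)\ge\beta$ and $a_{k+\ell}(t_*)\le-\beta$. These two functions are continuous in time and $\beta>B$. Hence, by~\eqref{eq:ode} and~\eqref{eq:drift},
\[
\dot x_{k+\ell}-\dot x_k\ge a_k-a_{k+\ell}-2B>0\qquad\text{for a.e.\ $t$ near }t_*.
\]
It follows that $x_{k+\ell}-x_k<\omega_\ell$ just before $t_*$, which contradicts the choice of $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Consider a maximal solution of~\eqref{eq:ode}. The case $\ell=1$ of Lemma~\ref{lem:block} says that $\rho_k<r_1$, that is, $\phi(\rho_k)<\phi(R_0)+\beta c_L$. Letting $\beta\downarrow B=c_L\kappa$ gives~\eqref{eq:bound} on the interval of existence. In particular the gaps $x_{k+1}-x_k$ are bounded away from zero and the velocities are bounded. On bounded time intervals the solution therefore stays in a compact subset of $\Omega$, so it is global.
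\end{proof}

\section{Convergence of the particle scheme}

We prove Theorems~\ref{thm:torus} and~\ref{thm:line} together. For the first, set $L_n=L$ and $\rho_{0,n}=\rho_0=\rho_{0,L}$. For the second, set $L=\infty$ and $\rho_{0,n}=(\rho_0^n)_{L_n}$; then $\rho_{0,n}\chi_{I_{L_n}}\to\rho_0$ in $L^1(\R)$, and in particular $\rho_{0,n}\not\equiv0$ once finitely many indices are discarded. We abbreviate
\[
\rho^n=\rho^{N_n}_{L_n},\qquad\mu^n=\mu^{N_n}_{L_n},\qquad I^n=I_{L_n},\qquad m_n=\int_{I^n}\rho_{0,n}\dd x,\qquad h_n=\frac{m_n}{N_n}.
\]
In both cases $\rho_{0,n}\to\rho_0$ in $L^1_{\mathrm{loc}}(\R)$, $m_n\to\int_{I_L}\rho_0$ and $h_n\to0$. Let $V_n(t)$ be the total variation of $q(\rho^n(t))$ on $\T_{L_n}$. By Theorem~\ref{thm:bound}, \eqref{eq:drift} and Lemma~\ref{lem:entropy}, there are constants $R$ and $C$, independent of $n$, such that
\begin{equation}\label{eq:unif}
0\le\rho^n\le R,\qquad|b_k|\le C,\qquad\int_0^TV_n\dd t\le C,\qquad\mu^n(t)(J)\le R|J|+h_n
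\end{equation}
for every interval $J$. The last bound holds because the particles are at least $h_n/R$ apart.

\subsection{$L^1$-compactness}

\begin{lemma}\label{lem:ae}
A subsequence of $\rho^n$ converges a.e.\ in $[0,T]\times\R$ to a function $\rho$ with $0\le\rho\le R$.
\end{lemma}

\begin{proof}
We use the mollification argument familiar from lemmas of Aubin--Lions type. Let $Q=[0,T]\times J$ with $J$ a compact interval, and let $\eta$ be a smooth probability density supported in $[-\delta,\delta]$. Convolutions with $\eta$ are taken in $x$ over $\R$.

By~\eqref{eq:unif}, and by~\eqref{eq:exact} applied to $\eta(x-\cdot)$, the functions $\eta\ast\mu^n$ are bounded and Lipschitz in $(t,x)$, uniformly in $n$. By~\eqref{eq:quad} they differ from $\eta\ast\rho^n$ by at most $h_n\|\eta'\|_{L^1}\to0$. The Arzel\`a--Ascoli theorem then shows that, for fixed $\eta$, the sequence $q(\eta\ast\rho^n)$ is precompact in $L^1(Q)$.

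Both $\rho^n(t,x)$ and $\eta\ast\rho^n(t,x)$ lie between the minimum and the maximum of $\rho^n(t)$ on $[x-\delta,x+\delta]$. As $q$ is increasing,
\[
|q(\rho^n)-q(\eta\ast\rho^n)|(t,x)\le\sum_{k:\,|x_k(t)-x|\le\delta}|q(\rho_k(t))-q(\rho_{k-1}(t))|.
\]
The integral of the right-hand side over one period is $2\delta V_n(t)$, and $J$ is covered by a bounded number of periods. Hence $\|q(\rho^n)-q(\eta\ast\rho^n)\|_{L^1(Q)}\le C_J\delta$, with $C_J$ independent of $n$ and $\delta$.

Since $\delta$ is arbitrary, the sequence $q(\rho^n)$ is totally bounded in $L^1(Q)$. A diagonal subsequence of it converges a.e.\ in $[0,T]\times\R$. So does the corresponding subsequence of $\rho^n$, because $q$ is a homeomorphism of $[0,R]$ onto its image.
\end{proof}

On the line we also have to exclude a loss of mass at infinity.

\begin{lemma}\label{lem:tight}
If $L=\infty$, then
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{t\in[0,T]}\Big(\mu^n(t)\big(I^n\setminus[-A,A]\big)+\int_{I^n\setminus[-A,A]}\rho^n(t)\dd x\Big)=0.
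\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty((-1,1))$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and let $\zeta_A(x)=\zeta(x/A)$. For $L_n>2A$ put
\[
f_n(t)=\int_{I^n}(1-\zeta_A)\dd\mu^n(t)=m_n-\int_\R\zeta_A\dd\mu^n(t).
\]
By~\eqref{eq:quad}, the sum in the statement is at most $2f_n(t)+h_n\|\zeta'\|_{L^1}$, and $f_n(0)\to\int_\R(1-\zeta_A)\rho_0\dd x$ as $n\to\infty$. This integral tends to zero as $A\to\infty$. To conclude, note that~\eqref{eq:exact} and~\eqref{eq:unif} give
\[
|f_n'|\le\frac{Cm_n\|\zeta'\|_{L^\infty}+\phi(R)\|\zeta''\|_{L^1}}A.\qedhere
\]
\end{proof}

\subsection{Limit PDE}\label{sec:limit}

\begin{proof}[Proof of Theorems~\ref{thm:torus} and~\ref{thm:line}]
We work along the subsequence of Lemma~\ref{lem:ae}. By dominated convergence, $\rho^n\to\rho$ and $\phi(\rho^n)\to\phi(\rho)$ in $L^1_{\mathrm{loc}}([0,T]\times\R)$. By Fatou's lemma, $\rho\in L^\infty(0,T;L^1(I_L))$. Using Lemma~\ref{lem:tight} when $L=\infty$, we deduce that
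\[
\rho^n\chi_{I^n}\longrightarrow\rho\chi_{I_L}\qquad\text{in }L^1([0,T]\times\R).
\]
In particular $\int_{I_L}\rho(t)=\lim_nm_n=\int_{I_L}\rho_0$ for a.e.\ $t$.

To obtain~\eqref{eq:weak}, fix $\varphi\in C_c^\infty([0,T)\times\R)$ and integrate~\eqref{eq:exact} in time:
\[
\int_\R\varphi(0,\cdot)\dd\mu^n(0)+\int_0^T\Big(\int_\R\partial_t\varphi\dd\mu^n+h_n\sum_kb_k\,\partial_x\varphi(t,x_k)+\int_\R\phi(\rho^n)\,\partial_{xx}\varphi\dd x\Big)\dd t=0.
\]
By~\eqref{eq:quad} and the convergences above, all the terms but the one containing $b_k$ tend to their counterparts in~\eqref{eq:weak}. The remaining integrand is bounded uniformly in $n$ and $t$ by~\eqref{eq:unif}. It is therefore enough to fix a time $t$ at which $\rho^n(t)\to\rho(t)$ a.e., and to show that
\begin{equation}\label{eq:inter}
h_n\sum_kb_k\,\psi(x_k)\longrightarrow-\int_\R\psi\,\rho\,(K_L'\ast\rho)\dd x,\qquad\psi=\partial_x\varphi(t,\cdot).
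\end{equation}
We drop $t$ from the notation. Since $K_{L_n}'(0)=0$, and at most one particle on the torus is antipodal to $x_k$, we have $|b_k+K_{L_n}'\ast\mu^n(x_k)|\le2\kappa h_n$. Up to an error $O(h_n)$, the left-hand side of~\eqref{eq:inter} is thus
\begin{equation}\label{eq:double}
-\int_\R\int_{I^n}\psi(x)K_{L_n}'(x-y)\dd\mu^n(y)\dd\mu^n(x).
\end{equation}
By~\eqref{eq:quad} and~\eqref{eq:unif}, $\mu^n\to\rho\dd x$ in duality with $C_c(\R)$, and so $\mu^n\otimes\mu^n\to\rho(x)\rho(y)\dd x\dd y$ in duality with $C_c(\R^2)$. The limit is absolutely continuous. By the portmanteau theorem, the convergence extends to every bounded Borel function with compact support which is continuous Lebesgue-a.e.

If $L<\infty$, then $\psi(x)K_L'(x-y)\chi_{I_L}(y)$ is such a function, and~\eqref{eq:inter} follows. If $L=\infty$, we use instead the function $\psi(x)K'(x-y)\chi_{[-A,A]}(y)$ together with~\eqref{eq:KL2}. This shows that the part of~\eqref{eq:double} where $|y|\le A$ converges to
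\[
-\int_\R\int_{-A}^A\psi(x)K'(x-y)\rho(y)\rho(x)\dd y\dd x.
\]
The other part is bounded by a constant times $\mu^n(I^n\setminus[-A,A])$. Letting $A\to\infty$, we obtain~\eqref{eq:inter} from Lemma~\ref{lem:tight} and the integrability of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterated}]
All norms are those of $L^1([0,T]\times\R)$.

(i) Given $L_n\to\infty$, the definition of $\rho_{L_n}$ allows us to choose $N_n\ge n$ such that
\[
\|(\rho^{N_n}_{L_n}-\rho_{L_n})\chi_{I_{L_n}}\|\le1/n.
\]
The claim follows from Theorem~\ref{thm:line} with $\rho_0^n=\rho_0$.

(ii) By the definition of $\rho^\lambda$ we can choose first $L_\lambda\ge\lambda$, and then $N_\lambda\ge\lambda$, such that the approximation starting from $(\rho_0^\lambda)_{L_\lambda}$ satisfies
\[
\|\rho^{N_\lambda}_{L_\lambda}\chi_{I_{L_\lambda}}-\rho^\lambda\|\le1/\lambda.
\]
The claim follows from Theorem~\ref{thm:line} applied to the data $\rho_0^\lambda$.
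\end{proof}

\end{document}
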